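\documentclass[11pt,letterpaper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}
\title{An elementary approximate solution to Erd\H{o}s'\\ maximum modulus points problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gl\"ucksam and Pardo-Sim\'on used H\"ormander's $\bar\partial$-theorem to construct an entire function whose modulus, on large circles, is nearly maximal on more and more arcs and nearly zero on more and more arcs. In this note we show that the series $\sum_{k\ge1}2^{-k}\exp((z/k)^{n_k})$ has this property if the $n_k$ are odd, divide one another and grow fast enough. The proof uses only uniform continuity and the triangle inequality. A short further argument shows that the two kinds of arcs can be made to alternate.
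\end{abstract}

\section{Introduction}
For an entire function $f$ and $r>0$, write
$$
M(r):=\max_{\abs z=r}\abs{f(z)}.
$$
The points of the circle $\{\abs z=r\}$ at which this value is attained are called \emph{maximum modulus points}, and $v(r)$ stands for their number, which is finite unless $f$ is a monomial. The following problem dates from 1964; see \cite[Problem 2.16]{HL}.

\begin{quest}[Erd\H{o}s]
Is there an entire function, other than a monomial, for which
\begin{enumerate}[label=(\alph*)]
\item $\limsup_{r\to\infty}v(r)=\infty$?
\item $\liminf_{r\to\infty}v(r)=\infty$?
\end{enumerate}
\end{quest}

Herzog and Piranian \cite{HP} settled (a) in 1968 with a function satisfying $v(n)=n$ for all positive integers $n$, and Pardo-Sim\'on and Sixsmith \cite{PS} have since given an example of finite order. In a recent preprint, Li \cite{Li} shows that the answer to (b) is negative.

An approximate form of (b) is nevertheless true. Given $\eps>0$, let $v(r,\eps)$ and $w(r,\eps)$ count the connected components of
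$$
\{z\colon \abs z=r,\ \abs{f(z)}>M(r)-\eps\}\qquad\text{and}\qquad\{z\colon \abs z=r,\ \abs{f(z)}<\eps\},
$$
respectively. The purpose of this note is to give a short proof of the main theorem of \cite{GP}.

\begin{thm}[Gl\"ucksam and Pardo-Sim\'on]\label{thm:main}
There is an entire function $f$ such that, for each $\eps>0$, both $v(r,\eps)$ and $w(r,\eps)$ tend to infinity as $r\to\infty$.
\end{thm}

The construction in \cite{GP} also shows that the arcs of the two kinds separate one another. This is not needed for Theorem \ref{thm:main}, but our function has this property too.

\begin{thm}\label{thm:alternate}
The function in Theorem \ref{thm:main} can be chosen so that the following holds for each $\eps>0$ and each positive integer $N$. Every sufficiently large circle $\{\abs z=r\}$ contains $2N$ disjoint arcs on which, in cyclic order, the inequalities $\abs f>M(r)-\eps$ and $\abs f<\eps$ hold alternately.
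\end{thm}

The proof in \cite{GP}, the only earlier one we know of, glues multiples of $\exp(z^{2^n})$ on disjoint sectors. It solves a $\bar\partial$-equation at each step, with a specially built subharmonic weight, and then locates the maximum modulus of the limit. We keep from \cite{GP} the idea of letting a small multiple of $\exp(z^n)$, with $n$ increasing, produce the oscillation on each successive annulus. However, we simply add these functions. The sum has non-negative Taylor coefficients, so $M(r)=f(r)$ and there is no maximum to locate. The earlier terms need not be small where a new term oscillates; it is enough that they are almost constant there. We also use a classical device, familiar from the proof that $\sum z^{k!}$ has a natural boundary: if each exponent divides the next, then rotation by a suitable root of unity changes only finitely many terms.

\begin{rmk}
Our function has $v(r)=1$ for every $r>0$. Indeed, its Taylor coefficients are non-negative and the first two are positive, so $\abs{f(z)}=f(\abs z)$ only when $z=\abs z$. Like the example in \cite{GP}, it has infinite lower order, because $M(r)\ge2^{-k}\exp((r/k)^{n_k})$ for all $k$. It therefore does not decide the conjecture, mentioned in \cite{GP}, that Theorem \ref{thm:main} requires infinite order.
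\end{rmk}

\section{The building blocks and their symmetry}
Let $1=n_1<n_2<\cdots$ be odd integers, each dividing the next; they will be chosen in Section \ref{sec:sequence}. Note that $n_k\ge3^{k-1}>k$ for $k\ge2$. We define
$$
\phi_k(z):=2^{-k}\exp\big((z/k)^{n_k}\big)\qquad\text{and}\qquad f:=\sum_{k\ge1}\phi_k.
$$
Since $\abs{\phi_k(z)}\le e\cdot2^{-k}$ for $\abs z\le k$, the series converges locally uniformly and $f$ is entire. Its partial sums and tails are denoted by
$$
f_k:=\phi_1+\dots+\phi_k\qquad\text{and}\qquad g_k:=\phi_k+\phi_{k+1}+\cdots,
$$
so that $f=f_{k-1}+g_k$. All these functions are positive and increasing on the real line.

The strategy is to rotate the two points $r$ and $-r$, where $\abs f$ is respectively maximal and small, by the first few multiples of $\pi/n_k$. This will hardly change $f_{k-1}$, while $g_k$ jumps back and forth between a large value and a small one.

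\begin{obs}\label{obs:basic}
For every such sequence $(n_k)$:
\begin{enumerate}[label=(\alph*)]
\item $M(r)=f(r)$ for all $r>0$.
\item $0<g_k(-r)\le f(-r)\le1$ for all $r>0$, and $f(-r)\to0$ as $r\to\infty$.
\item If $\omega=e^{i\pi/n_k}$, then $g_k(\omega^jz)=g_k((-1)^jz)$ for all $z$ and all integers $j$.
\end{enumerate}
\end{obs}
\begin{proof}
Part (a) holds because $\abs{\phi_k(z)}\le\phi_k(\abs z)$. As $n_k$ is odd, $\phi_k(-r)=2^{-k}\exp(-(r/k)^{n_k})$ lies in $(0,2^{-k}]$ and tends to $0$, so (b) follows by dominated convergence. For $l\ge k$, both $n_l/n_k$ and $n_l$ are odd integers, so $\omega^{n_l}=-1=(-1)^{n_l}$. This gives (c).
\end{proof}

\section{A sequence of partial sums}\label{sec:sequence}
\begin{lem}\label{lem:sequence}
The exponents can be chosen so that, for every $k\ge2$:
\begin{enumerate}
\item $\abs{f_{k-1}(e^{it}z)-f_{k-1}(z)}\le1/k$ whenever $\abs z\le k+3$ and $t$ is real with $\abs t\le2\pi k/n_k$.
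\item $\phi_k(k+1)\ge k\cdot f_{k-1}(k+3)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $n_1,\dots,n_{k-1}$, and hence $f_{k-1}$, have been chosen. Property 1 holds for all large $n_k$, since $f_{k-1}$ is uniformly continuous on $\{\abs z\le k+3\}$. So does property 2, since $\phi_k(k+1)=2^{-k}\exp((1+1/k)^{n_k})$ tends to infinity with $n_k$. Take $n_k$ to be a large enough odd multiple of $n_{k-1}$.
\end{proof}

We fix these exponents from now on.

\section{The limiting function: the proof of Theorem \ref{thm:main}}
Given $r\ge4$, let $k\ge2$ be the integer with $k+2\le r<k+3$, and put $\omega:=e^{i\pi/n_k}$. Since $f_{k-1}(r)\ge\phi_1(r)=e^r/2>1$, property 2 gives
\begin{equation}\label{eq:large}
g_k(r)\ge\phi_k(r)\ge k\cdot f_{k-1}(r)>k.
\end{equation}
By property 1 and Observation \ref{obs:basic}(c), for $x=\pm r$ and $0\le j\le2k$,
$$
\abs{f(\omega^jx)-f_{k-1}(x)-g_k\big((-1)^jx\big)}\le\frac1k.
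$$
We combine this with \eqref{eq:large} and Observation \ref{obs:basic}(a),(b). For even $j$ we obtain
\begin{align}
\abs{f(\omega^jr)}&\ge f(r)-1/k=M(r)-1/k,\label{eq:peak}\\
\abs{f(-\omega^jr)}&\le f(-r)+1/k,\notag
\end{align}
and for odd $j$ we obtain
\begin{align*}
\abs{f(\omega^jr)}&\le f(r)-g_k(r)+g_k(-r)+1/k\le M(r)-k+2,\\
\abs{f(-\omega^jr)}&\ge f_{k-1}(-r)+g_k(r)-1/k\ge k-1.
\end{align*}

Now fix $\eps>0$. For all large $r$ we have $f(-r)+1/k<\eps<k-2$. Since $k<n_k$, the $2k$ points $\omega^jr$, $0\le j<2k$, are distinct and in cyclic order on the circle of radius $r$. By the estimates above, they lie alternately inside and outside $\{\abs f>M(r)-\eps\}$. The $k$ points with even $j$ thus belong to different components, and $v(r,\eps)\ge k$. Likewise, the points $-\omega^jr$ lie alternately inside and outside $\{\abs f<\eps\}$, so $w(r,\eps)\ge k$. As $k>r-3$, the theorem follows.\qed

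\section{Alternating arcs: the proof of Theorem \ref{thm:alternate}}
We keep the same $f$, and the same relation between $r$ and $k$. To find small values of $f$ between the points in \eqref{eq:peak}, we first let $\phi_k$ and $g_{k+1}$ move along the circle independently.

\begin{lem}\label{lem:crossing}
If $k\ge50$, then there are real numbers $s$ and $t$ such that
\begin{equation}\label{eq:crossing}
f_{k-1}(r)+\phi_k(re^{is})+g_{k+1}(re^{it})=0.
\end{equation}
\end{lem}
\begin{proof}
Let $C:=\{\abs z=r\}$ and $h:=-f_{k-1}(r)-g_{k+1}$. The set
$$
U:=\phi_k(\{\abs z<r\})=\{2^{-k}e^\zeta\colon\abs\zeta<(r/k)^{n_k}\}
$$
is open and its closure is $\phi_k(\{\abs z\le r\})$, so $\partial U\subset\phi_k(C)$. It suffices to show that $h(r)\notin U$ and $h(-r)\in U$, for then the connected set $h(C)$ meets $\partial U$.

By property 2 for $k+1$,
$$
\abs{h(r)}\ge\phi_{k+1}(k+2)\ge f_k(k+4)>\phi_k(r),
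$$
so $h(r)\notin U$. Next, $h(-r)=-b$, where $1<b\le f_{k-1}(r)+1<2f_{k-1}(r)$ by Observation \ref{obs:basic}(b). Thus $h(-r)=2^{-k}e^\zeta$ with $\zeta:=\log(2^kb)+i\pi$. Since $2e^\pi<50\le k$, it follows from \eqref{eq:large} that
$$
2^{-k}e^{\abs\zeta}\le e^\pi b<k\cdot f_{k-1}(r)\le\phi_k(r).
$$
This means that $\abs\zeta<(r/k)^{n_k}$, so $h(-r)\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternate}]
Let $r$ be so large that $k\ge\max\{50,N\}$ and $2/k<\eps$. For $0\le j<k$, put $I_j:=[2\pi j/n_k,\,2\pi(j+1)/n_k]$. Equation \eqref{eq:crossing} has period $2\pi/n_k$ in $s$, and the smaller period $2\pi/n_{k+1}$ in $t$. We may therefore choose first $s\in I_j$, and then $t\in I_j$ with $\abs{t-s}\le2\pi/n_{k+1}$. Subtracting \eqref{eq:crossing} from $f(re^{it})=f_k(re^{it})+g_{k+1}(re^{it})$ gives
$$
f(re^{it})=\big(f_k(re^{it})-f_k(re^{is})\big)+\big(f_{k-1}(re^{is})-f_{k-1}(r)\big).
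$$
By property 1, applied for $k+1$ and for $k$, we conclude that $\abs{f(re^{it})}<2/k<\eps$.

On the other hand, \eqref{eq:peak} shows that $\abs{f(re^{i\theta})}\ge M(r)-1/k>M(r)-\eps$ when $\theta$ is an endpoint of $I_j$. As $M(r)-1/k>2/k$ by \eqref{eq:large}, $t$ is an interior point of $I_j$. The left endpoints of $I_0,\dots,I_{N-1}$ and the corresponding values of $t$ give $2N$ distinct points of the circle, at which the two required inequalities hold alternately. Small enough arcs around these points complete the proof.
\end{proof}

\end{document}
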